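\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{co}[df]{Corollary}
\newtheorem{lm}[df]{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathbf 1}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\mconv}{\mathrm{mconv}}
\newcommand{\dist}{\mathrm{dist}}
\numberwithin{equation}{section}

\title{Quantum Latin squares and purifications of quantum magic squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle
\tableofcontents

\begin{abstract}
A quantum magic square can be purified if it lies in the matrix convex hull of the quantum permutation matrices. We show that quantum Latin squares of order $n$ suffice for all such purifications if and only if $n\leq 4$. Our method is a rank criterion: an irreducible quantum permutation matrix lies in the hull of the rank $r$ quantum Latin squares exactly when its entries have rank at most $r$.

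As applications, we show that for $n\geq5$ these hulls increase strictly with $r$, and that rank one is already insufficient for a qubit. We also show that no family of bounded internal dimension generates the quantum permutation matrices, even up to a fixed error.
\end{abstract}

\section{Introduction}

A quantum magic square of order $n$ is an $n\times n$ array of positive operators in which each row and each column sums to the identity. For scalar entries these are the doubly stochastic matrices, and the Birkhoff--von Neumann theorem writes them as convex combinations of permutation matrices. For operator entries, permutation matrices are replaced by quantum permutation matrices, whose entries are projections \cite{Wan98}. Convex combinations are replaced by matrix convex combinations. Writing a square as such a combination amounts to dilating its $2n$ measurements simultaneously to projective ones, and is called a purification.

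De las Cuevas--Drescher--Netzer \cite{DDN20} proved that purifications need not exist when $n\geq 3$. This raises the question of which quantum permutation matrices are needed when a purification does exist. The smallest natural candidates beyond the classical ones are the quantum Latin squares of Musto--Vicary \cite{MV16}, whose entries all have rank one. They also occur as the flat matrix models of Banica--Nechita \cite{BN17}.

Write $\mc S_n$, $\mc L_n$ and $\mc P_n$ for the classical permutation matrices, the quantum Latin squares and the quantum permutation matrices of order $n$. De las Cuevas--Netzer--Valentiner-Branth \cite{DNV23} studied the inclusions
\begin{align}
\mconv(\mc S_n)\subset\mconv(\mc L_n)\subset\mconv(\mc P_n).\label{eq1}
\end{align}
They proved the first inclusion and showed that it can be strict. Their work leaves open whether the second inclusion is an equality. In this paper we decide this for every $n$.

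\subsubsection*{Purification by quantum Latin squares}

Our main result is the following.

\begin{thm}\label{lbA}
We have $\mconv(\mc L_n)=\mconv(\mc P_n)$ if and only if $n\leq4$. For every $n\geq5$ there is a quantum permutation matrix on $\C^2$ at distance at least $1/64$ from $\mconv(\mc L_n)$.
\end{thm}

Here the distance between two squares is the largest operator norm distance between corresponding entries. We also show that the first inclusion in \eqref{eq1} is strict exactly when $n\geq4$. Thus \eqref{eq1} consists of one set for $n\leq3$, two sets for $n=4$, and three sets for $n\geq5$.

The obstruction can be described completely. Let $\mc L_{n,r}$ be the class of quantum permutation matrices all of whose entries have rank $r$.

\begin{thm}\label{lbB}
An irreducible quantum permutation matrix belongs to $\mconv(\mc L_{n,r})$ if and only if all its entries have rank at most $r$. For $n\geq5$ we have
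\begin{align*}
\mconv(\mc L_{n,1})\subsetneq\mconv(\mc L_{n,2})\subsetneq\mconv(\mc L_{n,3})\subsetneq\cdots,
\end{align*}
and the union of this chain is $\mconv(\mc P_n)$.
\end{thm}

One might still hope that this chain approximates its union uniformly. It does not.

\begin{thm}\label{lbC}
There is an absolute constant $\varepsilon>0$ with the following property. For every $n\geq5$ and $d\geq1$, some quantum permutation matrix of order $n$ has distance at least $\varepsilon$ from the matrix convex hull of all quantum magic squares of order $n$ on spaces of dimension at most $d$.
\end{thm}

The proofs are elementary apart from two cited theorems. The case $n=4$ uses the faithfulness of the Pauli representation, due to Banica--Collins \cite{BC08}. Theorem \ref{lbC} uses Selberg's spectral gap. The extremality of quantum permutation matrices, which we recall with its short proof, is from \cite{DDN20}. The use of spectral gaps to keep finite-dimensional representations apart goes back to \cite{Voi90}; see also \cite{Pis14}. We do not decide whether $\mconv(\mc P_n)$ is closed for $n\geq5$.

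\subsubsection*{Outline of the paper}

Chapter 1 fixes the notation and proves the rank criterion. In chapter 2 we treat the orders $n\leq4$, construct irreducible squares of every rank for $n\geq5$, and estimate the distance in the qubit example. This proves theorems \ref{lbA} and \ref{lbB}. Theorem \ref{lbC} is proved in chapter 3.

\section{Quantum permutation matrices and their ranks}

\subsection{Quantum magic squares and matrix convex hulls}

All Hilbert spaces on which our squares act are nonzero and finite-dimensional. We write $\Tr$ for the unnormalized trace, $\|\cdot\|_q$ for the associated Schatten norms, and $\|\cdot\|$ for the operator norm.

\begin{df}
A \textbf{quantum magic square} of order $n$ on $H$ is an array $A=(A_{ij})_{1\leq i,j\leq n}$ of positive semidefinite operators on $H$ satisfying
\begin{align*}
\sum_jA_{ij}=\id\quad\text{for all }i,\qquad\sum_iA_{ij}=\id\quad\text{for all }j.
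\end{align*}
It is a \textbf{quantum permutation matrix} if every $A_{ij}$ is a projection. The \textbf{rank} of a quantum permutation matrix $U$ is $\rk(U)=\max_{i,j}\mathrm{rank}(U_{ij})$.
\end{df}

The elements of $\mc L_{n,r}$ act on spaces of dimension $nr$. We have $\mc L_n=\mc L_{n,1}$, and $\mc S_n$ consists of the quantum permutation matrices on $\C$. For two squares on the same space, set $\dist(A,B)=\max_{i,j}\|A_{ij}-B_{ij}\|$.

Direct sums of squares of the same order are taken entry by entry. A quantum permutation matrix is \textbf{irreducible} if only scalars commute with all its entries. Since the entries are self-adjoint, every quantum permutation matrix is a finite orthogonal direct sum of irreducible ones.

\begin{df}
Let $\mc X$ be a class of quantum magic squares of order $n$. Its \textbf{matrix convex hull} $\mconv(\mc X)$ consists of the squares $A$, on any space $H$, which can be written as finite sums
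\begin{align}
A_{ij}=\sum_tV_t^*B^t_{ij}V_t,\qquad\sum_tV_t^*V_t=\id,\label{eq2}
\end{align}
where $B^t\in\mc X$ acts on $H_t$ and $V_t:H\rightarrow H_t$ is linear.
\end{df}

By substitution, $\mconv(\mconv(\mc X))=\mconv(\mc X)$. In particular, a matrix convex hull is closed under direct sums and under passing to direct summands.

\begin{lm}\label{lb1}
Let $B$ be a quantum magic square, and let $c_1,\dots,c_n\in\C$ satisfy $|c_j|\leq1$. Then $\|\sum_jc_jB_{ij}\|\leq1$ for each $i$.
\end{lm}

\begin{proof}
The map $W\xi=(B_{i1}^{1/2}\xi,\dots,B_{in}^{1/2}\xi)$ is an isometry, and the operator in question is $W^*\mathrm{diag}(c_1,\dots,c_n)W$.
\end{proof}

The next proposition is a form of the fact that quantum permutation matrices are Arveson extreme points.

\begin{pp}[cf. \cite{DDN20}]\label{lb2}
Suppose that \eqref{eq2} holds and that $A=U$ is a quantum permutation matrix. Then $B^t_{ij}V_t=V_tU_{ij}$ for all $t,i,j$. If $U$ is irreducible, then it is unitarily equivalent to a direct summand of some $B^t$.
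\end{pp}

\begin{proof}
Fix $i,j$, and write $e=U_{ij}$ and $b_t=B^t_{ij}$. By \eqref{eq2},
\begin{align*}
\sum_t(\id-e)V_t^*b_tV_t(\id-e)=0,\qquad\sum_teV_t^*(\id-b_t)V_te=0.
\end{align*}
Since $0\leq b_t\leq\id$, every summand is positive and hence zero. So $b_tV_t(\id-e)=0$ and $(\id-b_t)V_te=0$. Therefore $b_tV_t=b_tV_te=V_te$.

Taking adjoints, we see that $V_t^*V_t$ commutes with all entries of $U$. If $U$ is irreducible, then $V_t^*V_t$ is a scalar. At least one $V_t$ is nonzero, and a multiple of it is an isometry intertwining $U$ with $B^t$. Its range is invariant under the self-adjoint operators $B^t_{ij}$, so it reduces them.
\end{proof}

\subsection{The rank criterion}

We first show that any deficit in the ranks can be filled with classical permutation matrices.

\begin{lm}\label{lb3}
A quantum permutation matrix $U$ with $\rk(U)\leq r$ is a direct summand of an element of $\mc L_{n,r}$.
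\end{lm}

\begin{proof}
Let $U$ act on a space of dimension $s$, and put $m_{ij}=r-\Tr(U_{ij})$. These are nonnegative integers, and every row and column of $(m_{ij})$ has sum $\ell=nr-s$. By K\"onig's theorem on regular bipartite multigraphs, $(m_{ij})$ is a sum of permutation matrices $P^1,\dots,P^\ell$. The $(i,j)$ entry of $U\oplus P^1\oplus\cdots\oplus P^\ell$ is then a projection of rank $\Tr(U_{ij})+m_{ij}=r$.
\end{proof}

We can now prove the main result of this chapter.

\begin{thm}\label{lb4}
Let $U$ be an irreducible quantum permutation matrix of order $n$.
\begin{itemize}
\item $U\in\mconv(\mc L_{n,r})$ if and only if $\rk(U)\leq r$.
\item $U\in\mconv(\mc S_n)$ if and only if $U$ acts on a one-dimensional space.
\end{itemize}
\end{thm}

\begin{proof}
If $\rk(U)\leq r$, then $U\in\mconv(\mc L_{n,r})$ by lemma \ref{lb3}. Conversely, if $U\in\mconv(\mc L_{n,r})$, then by proposition \ref{lb2} it is a summand of a square whose entries have rank $r$. Thus $\rk(U)\leq r$. The second statement follows from proposition \ref{lb2} in the same way.
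\end{proof}

\begin{co}\label{lb5}
For every $n$ we have
\begin{align*}
\mconv(\mc S_n)\subset\mconv(\mc L_{n,1})\subset\mconv(\mc L_{n,2})\subset\cdots,
\end{align*}
and the union is $\mconv(\mc P_n)$. Moreover, $\mconv(\mc L_{n,r})=\mconv(\mc P_n)$ if and only if every irreducible element of $\mc P_n$ has rank at most $r$.
\end{co}

\begin{proof}
The inclusions follow from lemma \ref{lb3}. So does the statement about the union, since a combination \eqref{eq2} involves only finitely many squares. The last statement follows from theorem \ref{lb4} and decomposition into irreducibles.
\end{proof}

\section{Purification by quantum Latin squares}

\subsection{Orders at most four}

Let $C(S_n^+)$ be the universal unital $C^*$-algebra generated by projections $u_{ij}$, $1\leq i,j\leq n$, with all row and column sums equal to $\id$. Its finite-dimensional unital representations are exactly the elements of $\mc P_n$. This algebra is commutative for $n\leq3$; see \cite{Wan98}.

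For $n=4$, let $c_1,\dots,c_4$ be the identity and the three Pauli matrices. They form an orthogonal basis of the Hilbert--Schmidt space $M_2(\C)\cong\C^4$. For $x\in SU(2)$, let $U^x_{ij}$ be the projection onto the line $\C c_ixc_j$. Left and right multiplication by unitaries preserve orthogonal bases, so $U^x\in\mc L_4$.

\begin{thm}[\cite{BC08}]\label{lb6}
The $*$-homomorphism $C(S_4^+)\rightarrow C(SU(2),M_4(\C))$ sending $u_{ij}$ to the function $x\mapsto U^x_{ij}$ is injective.
\end{thm}

\begin{pp}\label{lb7}
If $n\leq4$, then $\mconv(\mc L_n)=\mconv(\mc P_n)$. If $n\leq3$, both equal $\mconv(\mc S_n)$.
\end{pp}

\begin{proof}
For $n\leq3$, every irreducible quantum permutation matrix is one-dimensional, and the result follows from corollary \ref{lb5}.

Let $U\in\mc P_4$ be irreducible. It is the GNS representation of a pure state of $C(S_4^+)$. By theorem \ref{lb6}, this state extends to a pure state of $C(SU(2),M_4(\C))$. The extension has the form $f\mapsto\langle f(x)\xi,\xi\rangle$ for some $x\in SU(2)$ and some unit vector $\xi\in\C^4$. By uniqueness of the GNS representation, $U$ is equivalent to the summand of $U^x$ generated by $\xi$. Hence $\rk(U)=1$, and corollary \ref{lb5} applies.
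\end{proof}

\subsection{Irreducible squares of every rank}\label{lb8}

We use the standard block circulant squares, which for $n=4$ appear in \cite{Wan98}. Given projections $e=(e_0,\dots,e_{m-1})$ on $H$ with sum $\id$, let $C(e)$ be the $m\times m$ array with entries $e_{j-i}$, the subscript being read modulo $m$. Zero projections are allowed. If $e=(e_0,e_1)$ and $f=(f_0,\dots,f_{n-3})$ are two such families on $H$, then
\begin{align}
U(e,f)=\begin{pmatrix}C(e)&0\\0&C(f)\end{pmatrix}\label{eq3}
\end{align}
is a quantum permutation matrix of order $n$ on $H$.

\begin{pp}\label{lb9}
Suppose that $n\geq5$ and $k\geq1$, or that $n=4$ and $k=1$. Then there is an irreducible $U\in\mc P_n$ on $\C^{2k}$ with $\rk(U)=k$.
\end{pp}

\begin{proof}
Let $c$ be a diagonal $k\times k$ matrix with distinct diagonal entries in $(0,1)$, and set $s=(\id-c^2)^{1/2}$. Let $q$ be the projection of $\C^k$ onto $\C(1,\dots,1)$. On $\C^k\oplus\C^k$ define
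\begin{gather*}
e_0=\begin{pmatrix}c^2&cs\\cs&s^2\end{pmatrix},\qquad e_1=\id-e_0,\\
f_0=\id\oplus0,\qquad f_1=0\oplus q,\qquad f_2=0\oplus(\id-q).
\end{gather*}
Set the remaining $f_j$ equal to zero. When $n=4$ and $k=1$, we have $f_2=0$ and we omit it.

The operator $e_0$ is the range projection of the isometry $\xi\mapsto(c\xi,s\xi)$. Hence $e_0,e_1,f_0,f_1,f_2$ have ranks $k,k,k,1,k-1$. So $U=U(e,f)$ has rank $k$.

Suppose that $T$ commutes with the entries of $U$. Since $T$ commutes with $f_0$, it has the form $x\oplus y$. Since it commutes with $e_0$, we have $xc^2=c^2x$ and $xcs=csy$. The first equation makes $x$ diagonal. As $cs$ is diagonal and invertible, the second gives $y=x$. Finally, $T$ commutes with $f_1$, so $xq=qx$. All matrix entries of $q$ are nonzero, and therefore $x$ is a scalar.
\end{proof}

\begin{proof}[Proof of theorem \ref{lbB}]
The criterion is theorem \ref{lb4}, and the inclusions and their union are given by corollary \ref{lb5}. For $n\geq5$, the square of proposition \ref{lb9} with $k=r+1$ lies in $\mconv(\mc L_{n,r+1})$ but not in $\mconv(\mc L_{n,r})$.
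\end{proof}

\begin{co}
We have $\mconv(\mc S_n)=\mconv(\mc L_n)$ if and only if $n\leq3$.
\end{co}

\begin{proof}
For $n\leq3$, use proposition \ref{lb7}. For $n\geq4$, apply theorem \ref{lb4} to the square of proposition \ref{lb9} with $k=1$.
\end{proof}

\subsection{A qubit example}

Let $n\geq5$, and let $Z,X$ be the Pauli matrices $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Put $e_\pm=(\id\pm Z)/2$ and $f_\pm=(\id\pm X)/2$. Define $Q\in\mc P_n$ on $\C^2$ as follows. Its upper left $4\times4$ corner is
\begin{align*}
\begin{pmatrix}e_+&e_-&0&0\\e_-&e_+&0&0\\0&0&f_+&f_-\\0&0&f_-&f_+\end{pmatrix},
\end{align*}
its entries $Q_{ii}$ with $i\geq5$ equal $\id$, and its other entries are zero. The square $Q$ is irreducible of rank two. So $Q\notin\mconv(\mc L_n)$ by theorem \ref{lb4}. The following estimate is uniform in $n$.

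\begin{pp}\label{lb10}
If $A\in\mconv(\mc L_n)$ acts on $\C^2$, then $\dist(A,Q)>1/64$.
\end{pp}

\begin{proof}
Put $\delta=\dist(A,Q)$ and
\begin{align*}
\Lambda(A)=\Tr\big(Z(A_{11}-A_{12})+X(A_{33}-A_{34})\big).
\end{align*}
We have $\Lambda(Q)=4$ and $\|Z\|_1=\|X\|_1=2$. Hence
\begin{align}
\Lambda(A)\geq4-8\delta.\label{eq4}
\end{align}

Write $A$ as in \eqref{eq2} with $B^t\in\mc L_n$. By lemma \ref{lb1}, $y_t=B^t_{11}-B^t_{12}$ and $z_t=B^t_{33}-B^t_{34}$ are self-adjoint contractions. On the Hilbert--Schmidt space of maps $\C^2\rightarrow H_t$, define
\begin{align*}
T_t(V)=y_tVZ+z_tVX.
\end{align*}
Then $T_t$ is self-adjoint, $\|T_t\|\leq2$, and $\Lambda(A)=\sum_t\langle T_tV_t,V_t\rangle$.

Set $W_t=B^t_{nn}V_t$. Since $B^t_{nn}$ has rank one, $W_t=\xi\eta^*$ for a unit vector $\xi\in H_t$ and some $\eta\in\C^2$. The Pauli matrices satisfy $\langle Z\eta,\eta\rangle^2+\langle X\eta,\eta\rangle^2\leq\|\eta\|^4$. Therefore
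\begin{align*}
\langle T_tW_t,W_t\rangle=\langle y_t\xi,\xi\rangle\langle Z\eta,\eta\rangle+\langle z_t\xi,\xi\rangle\langle X\eta,\eta\rangle\leq\sqrt2\,\|W_t\|_2^2.
\end{align*}
Using $\|W_t\|_2\leq\|V_t\|_2$ and $\|T_t\|\leq2$, we obtain
\begin{align}
\langle T_tV_t,V_t\rangle\leq\sqrt2\,\|V_t\|_2^2+4\|V_t\|_2\|V_t-W_t\|_2.\label{eq5}
\end{align}
By \eqref{eq2},
\begin{align*}
\sum_t\|V_t\|_2^2=2,\qquad\sum_t\|V_t-W_t\|_2^2=\Tr(\id-A_{nn})\leq2\delta.
\end{align*}
Summing \eqref{eq5} and applying the Cauchy--Schwarz inequality gives $\Lambda(A)\leq2\sqrt2+8\sqrt\delta$. Together with \eqref{eq4}, this shows
\begin{align*}
8\delta+8\sqrt\delta\geq4-2\sqrt2>9/8.
\end{align*}
The left hand side is at most $9/8$ when $\delta\leq1/64$.
\end{proof}

Propositions \ref{lb7} and \ref{lb10} together prove theorem \ref{lbA}.

\section{Approximation in bounded dimension}

\subsection{A trace inequality and a spectral gap}

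The following lemma takes the place of proposition \ref{lb2} when \eqref{eq2} holds only approximately. It is a form of the standard comparison between the fidelity and the affinity of two states.

\begin{lm}\label{lb11}
Let $V:H\rightarrow K$ be linear, and put $h=(V^*V)^{1/2}$. For every unitary $u$ on $H$ and every contraction $y$ on $K$,
\begin{align*}
\mathrm{Re}\,\Tr(u^*V^*yV)\leq\|h\|_2^2-\tfrac14\|uhu^*-h\|_2^2.
\end{align*}
\end{lm}

\begin{proof}
Let $V=wh$ be the polar decomposition. Then $\Tr(u^*V^*yV)=\Tr(w^*yw\cdot hu^*h)$, whose modulus is at most $\|hu^*h\|_1$. By H\"older's inequality with exponents $4,2,4$,
\begin{align*}
\|hu^*h\|_1&\leq\|h^{1/2}\|_4^2\,\|h^{1/2}u^*h^{1/2}\|_2=\|h\|_2\,\Tr(huhu^*)^{1/2}\\
&\leq\tfrac12\big(\|h\|_2^2+\Tr(huhu^*)\big).
\end{align*}
Now use $\|uhu^*-h\|_2^2=2\|h\|_2^2-2\Tr(huhu^*)$.
\end{proof}

The group $PSL_2(\mathbb Z)$ is generated by the classes $a$ and $b$ of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$, which have orders two and three. We use the same letters for their images in $G_p=PSL_2(\mathbb F_p)$. Selberg's theorem implies that the resulting Cayley graphs are expanders. We need this in the following form.

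\begin{thm}[\cite{Sel65}; see \cite{Lub94} chapter 4]\label{lb12}
There is $\kappa>0$ such that the following holds for every prime $p\geq5$. If $\sigma$ is a finite-dimensional unitary representation of $G_p$ and $\xi$ is orthogonal to its invariant vectors, then
\begin{align*}
\|\sigma(a)\xi-\xi\|^2+\|\sigma(b)\xi-\xi\|^2\geq\kappa\|\xi\|^2.
\end{align*}
\end{thm}

\subsection{The uniform distance bound}

\begin{proof}[Proof of theorem \ref{lbC}]
We show that $\varepsilon=\kappa/40$ works. Fix $n\geq5$ and $d\geq1$, and choose a prime $p\geq\max(5,2d)$.

Step 1. We construct the square. Let $\pi$ be the representation of $G_p$ on the space $H$ of functions with sum zero on the projective line over $\mathbb F_p$. Then $\dim H=p$. The action on the projective line is doubly transitive, so $\pi$ is irreducible. With $\omega$ a primitive cube root of unity, write the spectral decompositions
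\begin{align*}
\pi(a)=e_0-e_1,\qquad\pi(b)=f_0+\omega f_1+\omega^2f_2.
\end{align*}
Put $f_j=0$ for $3\leq j\leq n-3$, and let $U=U(e,f)$ be as in \eqref{eq3}.

For a quantum magic square $B$ of order $n$, define
\begin{align*}
\alpha(B)=B_{11}-B_{12},\qquad\beta(B)=B_{33}+\omega B_{34}+\omega^2B_{35}.
\end{align*}
These are contractions by lemma \ref{lb1}. Moreover, $\alpha(U)=\pi(a)$ and $\beta(U)=\pi(b)$. For a square $A$ on $H$, set
\begin{align*}
\Gamma(A)=\mathrm{Re}\,\Tr\big(\pi(a)^*\alpha(A)+\pi(b)^*\beta(A)\big).
\end{align*}
We have $\Gamma(U)=2p$, and five entries of $A$ occur in $\Gamma(A)$. Therefore
\begin{align}
\Gamma(A)\geq\big(2-5\,\dist(A,U)\big)p.\label{eq6}
\end{align}

Step 2. Suppose that $A$ has the form \eqref{eq2} with $\dim H_t\leq d$ for all $t$. Put $h_t=(V_t^*V_t)^{1/2}$. This operator has rank at most $d$, so $(\Tr\,h_t)^2\leq d\|h_t\|_2^2$. Its traceless part $h_t^0$ thus satisfies
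\begin{align*}
\|h_t^0\|_2^2=\|h_t\|_2^2-p^{-1}(\Tr\,h_t)^2\geq\tfrac12\|h_t\|_2^2.
\end{align*}
Let $G_p$ act by conjugation on the Hilbert--Schmidt space of operators on $H$. By Schur's lemma, the invariant vectors are the scalars. Applying theorem \ref{lb12} to $h_t^0$ gives
\begin{align*}
\sum_{g\in\{a,b\}}\|\pi(g)h_t\pi(g)^*-h_t\|_2^2\geq\tfrac\kappa2\|h_t\|_2^2.
\end{align*}
Now apply lemma \ref{lb11} to $V_t$, once with $(u,y)=(\pi(a),\alpha(B^t))$ and once with $(u,y)=(\pi(b),\beta(B^t))$. Since $\sum_t\|h_t\|_2^2=p$, summing over $t$ gives
\begin{align*}
\Gamma(A)\leq\big(2-\tfrac\kappa8\big)p.
\end{align*}
Comparing this with \eqref{eq6}, we conclude that $\dist(A,U)\geq\kappa/40$.
\end{proof}

\begin{co}
For every $n\geq5$ and $r\geq1$, some quantum permutation matrix has distance at least $\kappa/40$ from $\mconv(\mc L_{n,r})$. The set $\mconv(\mc P_n)$ is the matrix convex hull of a family of squares of bounded internal dimension if and only if $n\leq4$.
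\end{co}

\begin{proof}
For the first statement, take $d=nr$ in theorem \ref{lbC}. The second follows from theorem \ref{lbC} and proposition \ref{lb7}.
\end{proof}

\end{document}
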